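\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathfrak{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cat}{\mathrm{Cat}}
\newcommand{\alg}{\mathrm{Alg}}
\newcommand{\Lmod}{\mathrm{LMod}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\End}{\mathrm{End}}
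\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Map}{\mathrm{Map}}

\title{Monoidal Eilenberg-Moore functors from a category of actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stockall's theorem that the right and left Eilenberg-Moore functors, for monads on the unit of a monoidal $(\infty,2)$-category, are lax monoidal and admit adjoints. The original argument assumes a monoidal form of $2$-categorical unstraightening. Ours is unconditional, and uses only ordinary unstraightening and basic higher algebra. We write the right functor as the right adjoint of one monoidal functor followed by another monoidal functor, and we obtain the left functor by reversing $1$-morphisms. This also shows that the left functor is fully faithful and strong monoidal.
\end{abstract}

\tableofcontents

\section{Introduction}

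Condensing an algebra of anyons produces a new topological order, described by modules over that algebra \cite{Kong}. In higher dimensions, passing to modules is replaced by splitting a separable monad or a higher idempotent \cite{DR,GJF}. Stockall \cite{Sto} dispenses with separability, and takes the condensate of an arbitrary monad in an $(\infty,2)$-category to be its Eilenberg-Moore object.

To iterate this procedure, one must know that the condensate inherits multiplicative structure from the monad. This is the main theorem of \cite{Sto}. It is proved there by first constructing lax monoidal functors into enriched presheaves. That construction needs functoriality of enriched Day convolution, the monoidal enriched Yoneda embedding, and an assumed monoidal unstraightening equivalence for $2$-categories \cite[Hypothesis 4.2.4]{Sto}. Our goal is to prove the theorem without any of these.

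\subsection{Results}

Let $\D$ be a $2$-category with a base point $d$, and put $\Omega\D=\D(d,d)$. The Eilenberg-Moore object of a monad $T\in\alg(\Omega\D)$ comes with a morphism $u_T:\EM(T)\to d$, which has a left adjoint $l_T$. We write $\D^R_{/d}\subset\D_{/d}$ for the full subcategory of right adjoints, and $\D^L_{d/}\subset\D_{d/}$ for that of left adjoints.

\begin{theorem}[\ref{thm:right}, \ref{cor:strong}, \ref{thm:left}]\label{thm:main}
Let $\D$ be an $\cO$-monoidal $2$-category in which every monad on the unit $\one$ has an Eilenberg-Moore object.
\begin{itemize}
\item The assignment $T\mapsto u_T$, with restriction of scalars on morphisms, is a fully faithful lax $\cO$-monoidal functor
\begin{equation}
\EM_R:\alg(\Omega\D)^\op\to\D^R_{/\one}.
\end{equation}
It has a left adjoint $\End_L$, which takes a morphism to its endomorphism monad.
\item Suppose also that $\D$ is locally compatible with simplicial colimits. Then $T\mapsto l_T$, with extension of scalars on morphisms, is a fully faithful strong $\cO$-monoidal functor
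\begin{equation}
\EM_L:\alg(\Omega\D)\to\D^L_{\one/},
\end{equation}
and it has a right adjoint. In this case $\EM_R$ is strong $\cO$-monoidal too.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1.2]{Sto}, whose detailed forms are \cite[Theorems 4.2.9 and 4.3.3]{Sto}. Strong monoidality, and full faithfulness of $\EM_L$ in this generality, go beyond that statement.

The proof studies the category $\Act(\D)$ of monads acting on right adjoints, with its two forgetful functors
\begin{equation}
\alg(\Omega\D)^\op\xleftarrow{\ p\ }\Act(\D)\xrightarrow{\ q\ }\D^R_{/\one}.
\end{equation}
This span is defined for every pointed $2$-category and commutes with products, so $p$ and $q$ are automatically monoidal. Eilenberg-Moore objects form a right adjoint to $p$, and endomorphism monads form a left adjoint to $q$. These two observations give the first part. The second part is the first part applied to $\D^{1\op}$, combined with a self-dual test for Eilenberg-Moore objects.

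The non-monoidal ingredients are known. The adjunction between monads and right adjoints goes back to Street \cite{Str}, and $\infty$-categorical versions are due to Heine \cite{Hei} and Haugseng \cite{Hau21}. Stockall notes that results similar to Theorem \ref{thm:main} can be obtained unconditionally from \cite{Hei}. Zetto \cite{Zet} shows that, in the presence of local simplicial colimits, Eilenberg-Moore objects are Kleisli objects and are preserved by $2$-functors which locally preserve those colimits. For bicategories this goes back to \cite{CKW} and \cite[Section 5.2]{GJ}. We use none of these results, since the cases we need have short direct proofs. Our span is modeled on Lurie's pairings of categories \cite[Sections 5.2.1, 5.2.2]{HA}, and the passage from an adjoint to a lax structure is Kelly's doctrinal adjunction \cite{Kel}.

\subsection{Structure of the paper}

Section \ref{sec:background} fixes definitions and states the facts we take from \cite{HA}. Section \ref{sec:condensation} records the consequence for condensation. The proof of Theorem \ref{thm:main} is in Section \ref{sec:construction}.

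\subsection{Conventions}

We say \emph{category} for $(\infty,1)$-category and \emph{$2$-category} for $(\infty,2)$-category, and work in a universe in which $\D$ is small. The maximal subgroupoid of $\cC$ is $\cC^\simeq$. The underlying category of $\D$ is $\D^{\leq1}$, and slices are formed there (but see Remark \ref{rmk:slices}). Reversing the $1$-morphisms of $\D$ gives $\D^{1\op}$. Juxtaposition denotes horizontal composition, and $\circ$ denotes vertical composition. Adjunctions in $\D$ are adjunctions in its homotopy $2$-category. A \emph{realization} is the colimit of a simplicial object.

\section{Categorical background}\label{sec:background}

\subsection{Modules}

Let $\cC$ be a monoidal category and $\cM$ a left $\cC$-module category. We write $\Lmod(\cM)$ for the category of pairs $(T,M)$ with $T\in\alg(\cC)$ and $M\in\Lmod_T(\cM)$. We use the following facts from \cite{HA}.

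\begin{enumerate}
\item[(M1)] \emph{Restriction} (Corollary 4.2.3.2). The functor $\Lmod(\cM)\to\alg(\cC)$ is a Cartesian fibration. A morphism is Cartesian exactly when its image in $\cM$ is invertible. We write $f^*$ for restriction along $f$.

\item[(M2)] \emph{Free modules} (Section 4.2.4, Example 4.7.2.7). A map $a\to M$ exhibits a $T$-module $M$ as \emph{free} on $a\in\cM$ if $Ta\to TM\to M$ is invertible. In that case $\Map_T(M,N)\simeq\Map(a,N)$ for every $T$-module $N$. Free modules exist, and every $T$-module $M$ is the realization of its bar resolution, whose $n$th term is free on $T^nM$.

\item[(M3)] \emph{Realizations} (Corollary 4.2.3.5, Proposition 4.6.2.17). Suppose that $\cC$ and $\cM$ have realizations, and that the tensor product and the action preserve them. Then $\Lmod_T(\cM)$ has realizations, computed in $\cM$. For $f:S\to T$, the functor $f^*$ has a left adjoint $T\otimes_S-$, the realization of the two-sided bar construction.

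\item[(M4)] \emph{Endomorphisms} (Corollaries 4.7.1.40, 4.7.1.41). A map $EM\to M$ exhibits $E\in\cC$ as an \emph{endomorphism object} of $M\in\cM$ if it induces $\Map(c,E)\simeq\Map(cM,M)$ for all $c\in\cC$. Such a map extends to an action of an algebra structure on $E$. Whenever the action of an algebra $E$ on $M$ has this property, restriction of scalars gives, for every algebra $T$, an equivalence
\[
\Map_{\alg(\cC)}(T,E)\simeq\Lmod_T(\cM)^\simeq\times_{\cM^\simeq}\{M\}.
\]

\item[(M5)] \emph{Bimodules} (Theorem 4.3.2.7). The category $\Lmod_T(\cC)$ is a right $\cC$-module category, and right $S$-modules in it are the same as $T$-$S$-bimodules in $\cC$.
\end{enumerate}

\subsection{Monoidal $2$-categories}

Let $\cO$ be an operad, and give the category $2\cat_*$ of pointed $2$-categories its Cartesian monoidal structure.

\begin{definition}\label{def:monoidal}\hfill
\begin{itemize}
\item An \emph{$\cO$-monoidal $2$-category with unit $\one$} is an $\cO$-algebra $(\D,\one)$ in $2\cat_*$. If $\cO$ is unital, for instance $\cO=E_k$, every $\cO$-algebra in $2\cat$ is uniquely pointed in this way by its nullary operations.
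\item A $2$-category is \emph{locally compatible with simplicial colimits} if its hom categories have realizations and composition preserves them in each variable. For an $\cO$-monoidal $2$-category this is understood as in \cite[Theorem 4.3.3]{Sto}: $\D$ is an $\cO$-algebra in such $2$-categories, so its operations also preserve realizations in hom categories. Since $\Delta^\op$ is sifted, they do so in all variables jointly.
\end{itemize}
When $\cO$ has several colors, hypotheses and arguments are to be read at each color.
\end{definition}

A functor $2\cat_*\to\cat$ which preserves finite products takes $\cO$-algebras to $\cO$-monoidal categories. A natural transformation between two such functors gives strong $\cO$-monoidal functors. The usual monoidal structures on $\alg(\Omega\D)$, $\D^R_{/\one}$ and $\D^L_{\one/}$ arise in this way.

\begin{proposition}[{\cite[Corollary 7.3.2.7]{HA}}]\label{prop:doctrinal}
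Suppose that a strong $\cO$-monoidal functor $p$ has a right adjoint $\rho$ on underlying categories. Then $\rho$ is lax $\cO$-monoidal, and the adjunction lifts to an adjunction relative to $\cO^\otimes$.
\end{proposition}

\begin{definition}\label{def:EM}
Let $(\D,d)$ be a pointed $2$-category and $T\in\alg(\Omega\D)$. Each $\D(y,d)$ is a left $\Omega\D$-module category under postcomposition.
\begin{itemize}
\item A module $u\in\Lmod_T\D(e,d)$ is an \emph{Eilenberg-Moore object} of $T$ if
\begin{equation}
u_*:\D(y,e)\to\Lmod_T\D(y,d),\qquad b\mapsto ub,
\end{equation}
is an equivalence for all $y$. In other words, $e$ represents $\Lmod_T\D(-,d)$ with universal element $u$. We then write $e=\EM(T)$ and $u=u_T$.
\item A \emph{Kleisli object} of $T$ is a right $T$-module $d\to e$ which is an Eilenberg-Moore object in $\D^{1\op}$.
\end{itemize}
\end{definition}

\section{Condensation}\label{sec:condensation}

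Theorem \ref{thm:main} gives one step of the condensation procedure of \cite[Section 3.2]{Sto}, and shows that this step loses no information.

\begin{corollary}
Let $\D$ be an $E_k$-monoidal $2$-category satisfying the hypotheses of both parts of Theorem \ref{thm:main}. Then condensation is a fully faithful functor
\[
\alg_{E_{k+1}}(\Omega\D)\to\alg_{E_k}(\D^L_{\one/}).
\]
In particular, the condensate of an $E_{k+1}$-algebra is an $E_k$-algebra in $\D$.
\end{corollary}

\begin{proof}
Apply $\alg_{E_k}$ to the fully faithful monoidal functor $\EM_L$. Its source is identified by Dunn additivity, $E_k\otimes E_1\simeq E_{k+1}$ \cite[Theorem 5.1.2.2]{HA}.
\end{proof}

\section{Construction of the Eilenberg-Moore functors}\label{sec:construction}

Throughout, $(\D,d)$ is a pointed $2$-category. When $\D$ is $\cO$-monoidal, we take $d=\one$.

\subsection{Actions on right adjoints}

\begin{definition}\label{def:universal}
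Let $r:x\to d$ have a left adjoint $l$, with unit $\eta:\id_d\to rl$. An action of a monad $T$ on $r$, with action map $\alpha:Tr\to r$, is \emph{universal} if the composite
\begin{equation}\label{eq:kappa}
\kappa:T\xrightarrow{T\eta}Trl\xrightarrow{\alpha l}rl
\end{equation}
is invertible. In that case $\eta a$ exhibits $rla$ as the free $T$-module on $a$, for every $a:y\to d$.
\end{definition}

\begin{lemma}\label{lem:end}
An action of $T$ on $r$ is universal if and only if it exhibits $T$ as an endomorphism object of $r$. Every right adjoint $r:x\to d$ carries a universal action of some monad $\End(r)$.
\end{lemma}

\begin{proof}
The adjunction $(-)r\dashv(-)l$ gives $\Map(cr,r)\simeq\Map(c,rl)$ for $c\in\Omega\D$, and takes $\alpha$ to $\kappa$. So $rl$ is an endomorphism object of $r$, and $\alpha$ exhibits $T$ as one exactly when $\kappa$ is invertible. The last claim follows from (M4).
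\end{proof}

\begin{lemma}\label{lem:adjoint}
An Eilenberg-Moore object $u:e\to d$ of $T$ has a left adjoint $l$, and the action of $T$ on $u$ is universal.
\end{lemma}

\begin{proof}
Choose $l:d\to e$ with $ul\simeq T$ as left $T$-modules, and let $\eta:\id_d\to T\simeq ul$ be the unit of $T$. The composite \eqref{eq:kappa} is invertible by the unit law, so $ula$ is free on $a$ for every $a:y\to d$. Since $u_*$ is fully faithful, (M2) shows that
\begin{equation}\label{eq:transpose}
\Map(la,b)\to\Map(a,ub),\qquad\theta\mapsto u\theta\circ\eta a,
\end{equation}
is an equivalence for all $b:y\to e$. Taking $a=u$ and $b=\id_e$ gives $\epsilon:lu\to\id_e$ with $u\epsilon\circ\eta u\simeq\id_u$. For the other triangle identity, \eqref{eq:transpose} sends $\epsilon l\circ l\eta$ to
\[
u\epsilon l\circ ul\eta\circ\eta\simeq u\epsilon l\circ\eta ul\circ\eta\simeq\eta,
\]
which is also the image of $\id_l$.
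\end{proof}

\begin{remark}
For earlier proofs of these two lemmas, see \cite[Propositions 7.2.4 and 7.3.7]{Ste} and \cite{Hei}.
\end{remark}

\subsection{The right Eilenberg-Moore functor}

\begin{construction}\label{con:act}
For $x\in\D$, let $A(x)\subset\Lmod(\D(x,d))$ be the wide subcategory of morphisms whose image in $\D(x,d)$ is invertible. Precomposition commutes with the action of $\Omega\D$, so the forgetful functors form a natural transformation
\[
A(x)^\op\to\alg(\Omega\D)^\op\times\D(x,d)^\simeq
\]
of functors $(\D^{\leq1})^\op\to\cat$. The Cartesian unstraightening of the target is $\alg(\Omega\D)^\op\times\D_{/d}$. Let $\Act(\D)$ be the full subcategory of the unstraightening of the source which lies over $\D^R_{/d}$. We obtain a span
\begin{equation}\label{eq:span}
\alg(\Omega\D)^\op\xleftarrow{\ p\ }\Act(\D)\xrightarrow{\ q\ }\D^R_{/d}.
\end{equation}

An object of $\Act(\D)$ is a pair $(T,M)$ of a monad and a right adjoint $M:x\to d$ on which it acts. Let $(S,N)$ be another object, with $N:y\to d$. By (M1), a morphism $(S,N)\to(T,M)$ consists of $h:y\to x$, an algebra map $f:T\to S$, and an equivalence of $T$-modules $Mh\simeq f^*N$. That is, there is a pullback square of spaces
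\begin{equation}\label{eq:square}
\begin{tikzcd}
\Map\bigl((S,N),(T,M)\bigr)\ar[r,"p"]\ar[d]&\Map_{\alg(\Omega\D)}(T,S)\ar[d,"f\mapsto f^*N"]\\
\D(y,x)^\simeq\ar[r,"M_*"']&\bigl(\Lmod_T\D(y,d)\bigr)^\simeq.
\end{tikzcd}
\end{equation}
\end{construction}

\begin{lemma}\label{lem:natural}
The span \eqref{eq:span} depends functorially on $(\D,d)\in2\cat_*$, and this functor preserves finite products. Hence $p$ and $q$ are strong $\cO$-monoidal whenever $\D$ is $\cO$-monoidal.
\end{lemma}

\begin{proof}
Present $2$-categories by categories strictly enriched in quasi-categories \cite{Hau15}. Then $\Omega\D$ is a simplicial monoid acting strictly on the simplicial functor $\D(-,d)$, and pointed $2$-functors respect these actions strictly. Forming $\Lmod$ from the relative nerve of an action, passing to $A(x)^\op$, and unstraightening are all functorial on the level of simplicial sets, and unstraightening commutes with base change \cite[Section 3.2]{HTT}. So the unstraightened transformation is a strict functor of $(\D,d)$. It preserves equivalences, and therefore descends to $2\cat_*$. The identification of the unstraightening of $\D(-,d)^\simeq$ with $\D_{/d}$ is natural, being determined by the terminal object $(d,\id_d)$.

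Each of these steps commutes with finite products. Finally, we may restrict to $\D^R_{/d}$, because $2$-functors preserve right adjoints, and a morphism in a product is a right adjoint exactly when its components are.
\end{proof}

\begin{theorem}\label{thm:right}
Let $\D$ be an $\cO$-monoidal $2$-category with Eilenberg-Moore objects at $\one$. There is a fully faithful lax $\cO$-monoidal functor $\EM_R:\alg(\Omega\D)^\op\to\D^R_{/\one}$ which takes $T$ to $u_T$ and algebra maps to restriction of scalars. It has a left adjoint $\End_L:r\mapsto\End(r)$.
\end{theorem}

\begin{proof}
We read the square \eqref{eq:square} in two ways.
\begin{enumerate}
\item[(a)] If $M$ is an Eilenberg-Moore object of $T$, then the bottom map is an equivalence. So $p$ is an equivalence on mapping spaces into $(T,M)$. By Lemma \ref{lem:adjoint}, $(T,u_T)$ lies in $\Act(\D)$. Hence $p$ has a fully faithful right adjoint $\rho:T\mapsto(T,u_T)$.

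\item[(b)] If the action of $S$ on $N$ is universal, then Lemma \ref{lem:end} and (M4) identify the right vertical map with the fiber of $(\Lmod_T\D(y,d))^\simeq\to\D(y,d)^\simeq$ over $N$. The pullback is therefore the fiber of $\D(y,x)^\simeq\to\D(y,d)^\simeq$ over $N$, which is $\D_{/d}(N,M)$. So $q$ is an equivalence on mapping spaces out of $(S,N)$. Hence $q$ has a left adjoint $\lambda:r\mapsto(\End(r),r)$.
\end{enumerate}
Put $\EM_R=q\rho$ and $\End_L=p\lambda$. Composing the adjunctions gives $\End_L\dashv\EM_R$. The action on each $u_T$ is universal by Lemma \ref{lem:adjoint}, so $q$ is fully faithful on the image of $\rho$ by (b). Thus $\EM_R$ is fully faithful. By \eqref{eq:square}, it takes $f:T\to S$ to the morphism $h$ with $u_Th\simeq f^*u_S$, which represents restriction of scalars.

By Lemma \ref{lem:natural}, $p$ and $q$ are strong $\cO$-monoidal. So $\rho$ is lax $\cO$-monoidal by Proposition \ref{prop:doctrinal}, and therefore so is $q\rho$.
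\end{proof}

\subsection{The left Eilenberg-Moore functor}

From now on, $\D$ is locally compatible with simplicial colimits.

\begin{definition}
An adjunction $l\dashv r$, with $r:x\to d$, is \emph{effective} if $\id_x$ is the realization of a simplicial object of $\D(x,x)$ in which every term is equivalent to $lcr$ for some $c\in\Omega\D$.
\end{definition}

In $\D^{1\op}$ the morphism $l$ is a right adjoint to $r$, with the same unit. This reversed adjunction is effective exactly when the original one is.

\begin{lemma}\label{lem:test}
Suppose that $l\dashv r$ and that $T$ acts on $r:x\to d$. Then $r$ is an Eilenberg-Moore object of $T$ if and only if the action is universal and the adjunction is effective.
\end{lemma}

\begin{proof}
Let $r$ be an Eilenberg-Moore object. The action is universal by Lemma \ref{lem:adjoint}. The equivalence $r_*:\D(x,x)\to\Lmod_T\D(x,d)$ takes $\id_x$ to $r$, and takes $lT^nr$ to the free module on $T^nr$. So the bar resolution of $r$ shows that the adjunction is effective.

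Conversely, assume both conditions and fix $y$. By (M3), $r_*:\D(y,x)\to\Lmod_T\D(y,d)$ preserves realizations. It takes $la$ to the free module on $a$. It is therefore an equivalence on $\Map(la,b)$, since source and target are both identified with $\Map(a,rb)$. By effectivity, every $b'\in\D(y,x)$ is a realization of objects $l(crb')$, which have the form $la$. Hence $r_*$ is fully faithful. Its essential image is then closed under realizations and contains the free modules, so it contains every module by (M2).
\end{proof}

\begin{corollary}\label{cor:strong}
If $\D$ is $\cO$-monoidal and has Eilenberg-Moore objects at $\one$, then $\EM_R$ is strong $\cO$-monoidal.
\end{corollary}

\begin{proof}
The two conditions of Lemma \ref{lem:test} hold in a finite product of pointed $2$-categories when they hold in each factor. They are preserved by every pointed $2$-functor which locally preserves realizations, in particular by each operation $\bigotimes$ of $\D$. So $\bigotimes_i\rho(T_i)$ is an Eilenberg-Moore object of $\bigotimes_iT_i$.

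The structure map $\bigotimes_i\rho(T_i)\to\rho(\bigotimes_iT_i)$ thus goes between Eilenberg-Moore objects. It is inverted by $p$, because the counit $p\rho\to\id$ is an equivalence of lax monoidal functors. So it is invertible, by (a) in the proof of Theorem \ref{thm:right}. Hence $\rho$ and $q\rho$ are strong $\cO$-monoidal.
\end{proof}

\begin{corollary}\label{cor:kleisli}
If $T$ has an Eilenberg-Moore object, then the left adjoint $l_T$ of $u_T$ is a Kleisli object of $T$.
\end{corollary}

\begin{proof}
The equivalence $(u_T)_*:\D(d,\EM(T))\to\Lmod_T(\Omega\D)$ is right $\Omega\D$-linear, by associativity of composition. By (M5), for every monad $S$ it identifies right $S$-modules in $\D(d,\EM(T))$ with $T$-$S$-bimodules in $\Omega\D$. Since $u_Tl_T\simeq T$, the regular bimodule $T$ determines a right $T$-action $\beta:l_TT\to l_T$.

We apply Lemma \ref{lem:test} to this action in $\D^{1\op}$. There the map \eqref{eq:kappa} is
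\[
T\xrightarrow{\eta T}u_Tl_TT\xrightarrow{u_T\beta}u_Tl_T\simeq T,
\]
which is the identity by the unit law. The adjunction is effective in $\D$ by Lemma \ref{lem:test}, and so also in $\D^{1\op}$.
\end{proof}

\begin{theorem}\label{thm:left}
Let $\D$ be an $\cO$-monoidal $2$-category which is locally compatible with simplicial colimits and has Eilenberg-Moore objects at $\one$. There is a fully faithful strong $\cO$-monoidal functor $\EM_L:\alg(\Omega\D)\to\D^L_{\one/}$ which takes $T$ to $l_T$ and algebra maps to extension of scalars. It has a right adjoint, which takes $l\dashv r$ to a monad with underlying morphism $rl$.
\end{theorem}

\begin{proof}
The $2$-category $\D^{1\op}$ is again $\cO$-monoidal and locally compatible with simplicial colimits. It has Eilenberg-Moore objects at $\one$ by Corollary \ref{cor:kleisli}. The equivalences
\[
\alg(\Omega\D^{1\op})\simeq\alg(\Omega\D),\qquad(\D^{1\op})^R_{/d}\simeq(\D^L_{d/})^\op
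\]
are natural in $(\D,d)$, hence $\cO$-monoidal. So Theorem \ref{thm:right} and Corollary \ref{cor:strong}, applied to $\D^{1\op}$, give a fully faithful strong $\cO$-monoidal functor
\[
\alg(\Omega\D)^\op\to(\D^L_{\one/})^\op,\qquad T\mapsto l_T,
\]
with a left adjoint given by endomorphism monads. Let $\EM_L$ be its opposite.

It remains to compute $\EM_L$ on a map $f:S\to T$. By \eqref{eq:square}, $\EM_L(f)$ is the unique morphism $h:\EM(S)\to\EM(T)$ equipped with an equivalence of right $S$-modules $hl_S\simeq f^*l_T$. Extension of scalars is represented by the morphism $f_!$ with $u_Tf_!\simeq T\otimes_Su_S$. Since composition preserves realizations, we have equivalences of $T$-$S$-bimodules
\[
u_Tf_!l_S\simeq T\otimes_S(u_Sl_S)\simeq T\otimes_SS\simeq T\simeq u_Tl_T.
\]
By the identification in the proof of Corollary \ref{cor:kleisli}, this says that $f_!l_S\simeq f^*l_T$ as right $S$-modules. Hence $\EM_L(f)\simeq f_!$.
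\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
In \cite{Sto}, the functors are defined as representing $T\mapsto\Lmod_T\D(-,\one)$, under restriction or extension of scalars. They agree with ours as functors, and not only on objects and morphisms. Indeed, by (a), $p$ has a unique section whose values are Eilenberg-Moore objects. The universal modules $u_T$ lift the first functor of \cite{Sto} to such a section for $\D$. The regular bimodule $T$ is functorial in $T$, so the right actions of Corollary \ref{cor:kleisli} lift the second to such a section for $\D^{1\op}$.
\end{remark}

\begin{remark}\label{rmk:slices}
Theorem \ref{thm:main} remains true if the slices are regarded as $2$-categories. Postcomposition with $u_T$ is conservative, so the hom categories into $u_T$ in $\D_{/\one}$ are already spaces. In the setting of the second part, the same holds for the hom categories out of $l_T$ in $\D_{\one/}$, by Corollary \ref{cor:kleisli}.
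\end{remark}

\end{document}
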